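\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\CCI{\hat{\CC}}
\def\G{\Gamma}
\def\GN{\Gamma^{\NN}}
\def\g{\gamma}
\def\MM{\mathfrak{M}_{1}(\CCI)}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of Sumi's theorem on devil's coliseums%
\footnote{Date: December 2026. Mathematics Subject Classification: 37F10, 37H10.
Keywords: polynomial semigroups, random complex dynamics, Julia sets,
transition operator, devil's coliseum.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider i.i.d.\ compositions of polynomials drawn from a compact family whose semigroup has bounded planar postcritical set and disconnected Julia set. H.~Sumi proved that the probability of tending to $\infty$ is then H\"older continuous and monotone, and he determined the limit of the iterates of the transition operator. We give a short proof of all nine statements of his theorem. It is based on one observation: a Jordan curve that separates the Julia set either surrounds, or lies in the interior of, each random filled-in Julia set. Only classical function theory, plane topology and elementary probability are used.
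\end{abstract}

\section{Introduction}
\label{Introduction}

This paper concerns random iteration of polynomials on the Riemann sphere $\CCI$ and the semigroups that these polynomials generate. Random complex dynamics goes back to Forn{\ae}ss and Sibony (\cite{FS}), and the dynamics of rational semigroups to Hinkkanen and Martin (\cite{HM}) and to Gong and Ren (\cite{GR}). A polynomial semigroup with bounded planar postcritical set, unlike a single such polynomial, can have a disconnected Julia set (\cite{SY}). The structure of these semigroups is studied in \cite{SI,SS}.

Let $T_{\infty}(z)$ be the probability that the random orbit of $z$ tends to $\infty$. For a single polynomial this function jumps from $0$ to $1$ along the Julia set. Sumi showed in \cite[Theorem 2.4]{Sdc} that for the above semigroups it behaves like the devil's staircase, and he calls it a ``devil's coliseum''.

\medskip
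\noindent{\bf Main Result (rough statement).}
Suppose that the associated semigroup is postcritically bounded and that its Julia set is disconnected.
\begin{itemize}
\item[(I)] $T_{\infty}$ is H\"older continuous, is locally constant on the Fatou set, and increases as one moves outward through the components of the Julia set.
\item[(II)] There are exactly two minimal sets, almost every orbit approaches one of them, and the iterates of the transition operator converge to a projection of rank two.
\end{itemize}
The full statement is Theorem~\ref{t:main}.

The proof in \cite{Sdc}, which is the only one we know of, has three layers. The first is the structure theory of \cite{SI}. There the components of the Julia set are ordered, they are compared with the components of the Julia set of a real affine semigroup by means of Green's functions, and it is deduced that the smallest filled-in Julia set $K$ has interior points. The second is the general theory of systems with empty kernel Julia set, including the decomposition of $C(\CCI)$ by unitary eigenvectors of the transition operator and the H\"older continuity of these eigenvectors (\cite[Theorems 3.14, 3.15]{Splms}, \cite[Theorem 1.9]{Scp}). The third is a series of lemmas in \cite[section 4.1]{Sdc} that establish the strict inequalities case by case. The later papers \cite{SW,En} extend the continuity of $T_{\infty}$ to dependent choices of maps, again by way of kernel Julia sets.

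We use none of these results. We take a Jordan curve in the Fatou set with Julia points on both sides, and let $D$ be its inside. The filled-in Julia set $K_{\g}$ of any sequence $\g$ of generators satisfies
\[
K_{\g}\subset D\qquad\text{or}\qquad \overline{D}\subset\Int K_{\g}.
\]
From this dichotomy we obtain two elements of the semigroup, one sending $\overline{D}$ into $\Int K$ and the other sending $\CCI\setminus D$ close to $\infty$. This replaces the first layer. The two elements trap nearby orbits together at a geometric rate, and the first of them contracts the hyperbolic metric of $D$. This replaces the second layer. The dichotomy also says that the event of escaping from a point of the curve is comparable under inclusion with the event of escaping from any other point. All the strict inequalities follow from this by a single argument. The ideas that we take from earlier work are listed in Remark~\ref{r:credit}.

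Section~\ref{Main} states the theorem, and section~\ref{Background} lists the classical facts that we need. The proof occupies section~\ref{Proofs}, and section~\ref{Examples} illustrates it.

\section{Main results}
\label{Main}

We follow the notation of \cite{Sdc}. Let $d$ be the spherical distance, and let $B(z,r)$ denote a spherical ball. Let $\mathcal{P}$ be the space of polynomials of degree at least two, with the topology of uniform convergence on $\CCI$.

Let $G\subset\mathcal{P}$ be a semigroup under composition. Its {\bf Fatou set} $F(G)$ is the largest open set on which $G$ is equicontinuous, and its {\bf Julia set} is $J(G):=\CCI\setminus F(G)$. If $\infty\in F(G)$, then $F_{\infty}(G)$ is the component of $F(G)$ containing $\infty$. The {\bf kernel Julia set} and the {\bf smallest filled-in Julia set} are
\[
J_{\ker}(G):=\bigcap_{g\in G}g^{-1}(J(G)),\qquad
\hat{K}(G):=\{z\in\CC\mid \{g(z)\}_{g\in G}\text{ is bounded}\}.
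\]
The filled-in Julia set of one polynomial $g$ is written $K(g)$. We call $G$ {\bf postcritically bounded} if the finite critical values of all its elements form a bounded set. The class of postcritically bounded $G$ with disconnected $J(G)$ is denoted by $\mathcal{G}_{dis}$. A {\bf minimal set} of $G$ is a set that is minimal among the non-empty compact $L\subset\CCI$ with $g(L)\subset L$ for all $g\in G$.

For connected sets $Y_{1},Y_{2}\subset\CC$, the relation $Y_{1}<_{s}Y_{2}$ (the {\bf surrounding order}) means that $Y_{1}$ lies in a bounded component of $\CC\setminus Y_{2}$. A domain is doubly connected if its complement in $\CCI$ has exactly two components.

Let $\tau$ be a Borel probability measure on $\mathcal{P}$. Write $G_{\tau}$ for the semigroup generated by $\supp\tau$, and $\tilde{\tau}$ for the product measure $\tau^{\NN}$. For $\g=(\g_{1},\g_{2},\ldots)\in\mathcal{P}^{\NN}$ put $\g_{n,m}:=\g_{n}\circ\cdots\circ\g_{m}$, an empty composition being the identity. The {\bf probability of tending to $\infty$} and the {\bf transition operator} on $C(\CCI)$ are
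\[
T_{\infty,\tau}(z):=\tilde{\tau}(\{\g\mid\g_{n,1}(z)\to\infty\}),\qquad
M_{\tau}\varphi(z):=\int\varphi(h(z))\,d\tau(h).
\]
The dual $M_{\tau}^{\ast}$ acts on the space $\MM$ of Borel probability measures on $\CCI$, which is compact and metrizable in the weak topology. The ergodic measures are the extreme points of the set of $M_{\tau}^{\ast}$-invariant elements of $\MM$. Finally, $F_{meas}(\tau)$ is the largest open subset of $\MM$ on which the iterates of $M_{\tau}^{\ast}$ are equicontinuous.

\begin{thm}[Sumi, {\cite[Theorem 2.4]{Sdc}}]
\label{t:main}
Let $\tau$ be a Borel probability measure on $\mathcal{P}$ with compact support, and assume that $G:=G_{\tau}\in\mathcal{G}_{dis}$. Put $T:=T_{\infty,\tau}$, $M:=M_{\tau}$ and $K:=\hat{K}(G)$, and let $\mathcal{A}$ be the set of doubly connected components of $F(G)$. Then the following hold.
\begin{enumerate}
\item\label{s1} $T$ is H\"older continuous on $\CCI$, $MT=T$, and $T(J(G))=[0,1]$.
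\item\label{s2} $T$ takes a constant value $C_{U}$ on each component $U$ of $F(G)$.
\item\label{s3}
\begin{enumerate}
\item If $A_{1}<_{s}A_{2}$ belong to $\mathcal{A}$, then $C_{A_{1}}<C_{A_{2}}$. The map $A\mapsto C_{A}$ is injective on $\mathcal{A}$.
\item If $J_{1}<_{s}J_{2}$ are components of $J(G)$, then $\sup_{J_{1}}T\leq\inf_{J_{2}}T$.
\end{enumerate}
\item\label{s4} $T=0$ on $K$, $T=1$ on $F_{\infty}(G)$, and $0<C_{A}<1$ for all $A\in\mathcal{A}$.
\item\label{s5} $T$ is non-constant on every open set that meets $\partial K$, $\partial F_{\infty}(G)$, or $\partial A$ for some $A\in\mathcal{A}$.
\item\label{s6} $J_{\ker}(G)=\emptyset$ and $F_{meas}(\tau)=\MM$.
\item\label{s7} $G$ has exactly two minimal sets, namely $\{\infty\}$ and a set $L_{\tau}\subset K$.
\item\label{s8} For every $z\in\CCI$ there is a Borel set $\mathcal{A}_{z}\subset\mathcal{P}^{\NN}$ of full $\tilde{\tau}$-measure all of whose elements $\g$ have these two properties:
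\begin{enumerate}
\item $\g_{n,1}(z)\to\infty$ or $d(\g_{n,1}(z),L_{\tau})\to0$;
\item $\diam\g_{n,1}(B(z,r))\to0$ for some $r=r(z,\g)>0$.
\end{enumerate}
\item\label{s9} There is a unique $M^{\ast}$-invariant Borel probability measure $\mu_{\tau}$ on $K$ such that, for every $\varphi\in C(\CCI)$,
\begin{equation}
\label{eq:limit}
M^{n}\varphi\to\varphi(\infty)\,T+\Big(\int\varphi\,d\mu_{\tau}\Big)(1-T)\quad\text{uniformly on }\CCI.
\end{equation}
Uniformly in $\nu\in\MM$,
\begin{equation}
\label{eq:dual}
(M^{\ast})^{n}\nu\to\Big(\int T\,d\nu\Big)\delta_{\infty}+\Big(\int(1-T)\,d\nu\Big)\mu_{\tau}.
\end{equation}
The support of $\mu_{\tau}$ is $L_{\tau}$. The functions $1$ and $T$ form a basis of the space of $M$-invariant continuous functions, and the ergodic measures are exactly $\delta_{\infty}$ and $\mu_{\tau}$.
\end{enumerate}
\end{thm}

\begin{rem}
\label{r:credit}
Several ingredients of our proof come from earlier work, although all are proved below.

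The connectedness of $K_{\g}$ is \cite[Lemma 4.6]{Sdc}. The method of comparing escape events by inclusion, and of finding a cylinder set in their difference, is from \cite[section 4.1]{Sdc}. Lemma~\ref{l:montel} takes the place of the density theorem \cite[Corollary 3.1]{HM}, and Lemma~\ref{l:dich} is a relative of the comparison lemmas in \cite[section 2]{SS}.

That $\Int K\neq\emptyset$, and that some element of $G$ has an attracting fixed point there whose basin contains $K$, is part of \cite[Theorem 2.20]{SI}, which extends a result of \cite{SY}. We owe to that work the use of an attracting fixed point and the exclusion of semigroups of monomials.

A H\"older exponent is obtained by weighing a Lipschitz constant against a trapping probability in \cite[Theorem 3.29]{Scp}. Hyperbolic contraction is used on Fatou components in \cite{Splms,Scp}. The construction of a stationary measure from random contractions is classical (see \cite{DF}).

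What we add is the direct passage from one curve to the two maps of Proposition~\ref{p:two}, the uniform treatment of the strict inequalities, and the use of the single domain $D$, which meets $J(G)$, to contract all of $K$ at once.
\end{rem}

\begin{rem}
The theorems of \cite{SI,Splms,Scp} that we bypass hold in wider settings, such as non-compact generating sets or rational maps, and we do not reprove them in that generality. Nor do we treat the further theorems of \cite{Sdc} on finitely generated semigroups.
\end{rem}

\section{Background and tools}
\label{Background}

{\bf (I)} Besides the maximum principle and the theorems of Montel and Riemann, we use three classical facts. For the function theory see \cite{Be,Mi}.
\begin{itemize}
\item[(F1)] Two distinct components of a compact set $Y\subset\CCI$ are separated by a Jordan curve in $\CCI\setminus Y$ (\cite[Chapter VI, \S3]{Ne}). By adding $\infty$ to $Y$ we can take the curve in $\CC$.
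\item[(F2)] If a bounded Jordan domain $V$ contains all finite critical values of $g\in\mathcal{P}$, then $g^{-1}(V)$ is connected, and so is its closure $g^{-1}(\overline{V})$. Indeed, the components of $g^{-1}(V)$ are simply connected by the argument principle, so by the Riemann--Hurwitz formula their number is $\deg g-(\deg g-1)=1$.
\item[(F3)] (Schwarz--Pick.) A holomorphic self-map of a bounded simply connected domain does not increase hyperbolic distances. If it is not injective, it strictly decreases the distance between distinct points. If moreover it has a fixed point, its iterates converge to that point locally uniformly.
\end{itemize}

\noindent{\bf (II)} From now on we keep the assumptions and notation of Theorem~\ref{t:main}. We put $\G:=\supp\tau$ and regard $\tilde{\tau}$ as a measure on $\GN$. Non-empty open subsets of $\G^{n}$ and of $\GN$ have positive product measure. For $Y$ compact and $V$ open, the condition $\g_{n,1}(Y)\subset V$ is open in $(\g_{1},\ldots,\g_{n})$.

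Since $\G$ is compact, its elements have bounded degrees, bounded coefficients, and leading coefficients bounded away from $0$. Hence they have a common spherical Lipschitz constant, and there is an $R>0$ such that $|h(z)|\geq2|z|$ whenever $h\in\G$ and $|z|\geq R$. Put
\[
\Delta:=\{|z|<R\},\qquad E:=\CCI\setminus\overline{\Delta},\qquad
K_{\g}:=\bigcap_{n\geq1}\g_{n,1}^{-1}(\overline{\Delta})\quad(\g\in\GN).
\]
The last intersection is decreasing, and $z\notin K_{\g}$ if and only if $\g_{n,1}(z)\to\infty$. This convergence is uniform in $(\g,z)\in\GN\times E$. It follows that $K=\bigcap_{\g}K_{\g}$ and that $K$ is a compact subset of $\Delta$. Every $g\in G$ maps each of $K$, $\Int K$ and $E$ into itself, so $E\cup\Int K\subset F(G)$ by Montel's theorem.

By the maximum principle, if $K_{\g}$ contains a Jordan curve, then it contains the inside of the curve. In particular, the components of $\Int K_{\g}$ are simply connected. Finally, for $g\in G$, both $K(g)$ and $g^{-1}(K_{\g})$ are of the form $K_{\g'}$: write $g$ as a word in $\G$, and repeat this word periodically or place it in front of $\g$.

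\section{Proofs of the main results}
\label{Proofs}

\subsection{Separating curves}

\begin{lem}
\label{l:basic}
\begin{enumerate}
\item[{\em (1)}] Each $K_{\g}$ is connected.
\item[{\em (2)}] A connected subset of $F(G)$ either lies in $\Int K_{\g}$ or is disjoint from $K_{\g}$.
\item[{\em (3)}] $K$ contains the finite critical values of every $g\in G$, and it has at least two points.
\end{enumerate}
\end{lem}
\begin{proof}
If $c$ is a finite critical value of $g\in G$, then $f(c)$ is a critical value of $f\circ g$ for each $f\in G$. Hence $c\in K\subset\Delta$. By (F2), $K_{\g}$ is a decreasing intersection of compact connected sets, which gives (1).

A point of $\partial K_{\g}$ has a bounded orbit along $\g$ and is a limit of points whose orbits tend to $\infty$. So $\partial K_{\g}\subset J(G)$, which gives (2).

Suppose that $K=\{c\}$, and let $h\in\G$. Then $h(c)=c$, and all $\deg h-1$ finite critical points of $h$, counted with multiplicity, are zeros of $h-c$. So $h-c$ has only one distinct zero, and $h(z)=c+a_{h}(z-c)^{\deg h}$. As the $a_{h}$ are bounded, a small disk about $c$ is mapped into itself by every $h\in\G$. This disk lies in $K$, a contradiction.
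\end{proof}

\begin{lem}
\label{l:montel}
Let $Q$ be an open set meeting $J(G)$, and let $S\subset K$ have at least two points. Then $g(Q)$ meets both $S$ and $E$ for some $g\in G$.
\end{lem}
\begin{proof}
Since $\infty\in F(G)$, we may assume that $Q\subset\CC$. If the lemma fails, each $g|_{Q}$ omits $S\cup\{\infty\}$ or omits $E$. By Montel's theorem $G|_{Q}$ is then a union of two normal families, so $Q\subset F(G)$, a contradiction.
\end{proof}

\begin{df}
A {\bf separating curve} is a Jordan curve in $F(G)\cap\CC$ that has points of $J(G)$ on both sides. As $J(G)$ is disconnected, such a curve exists by (F1).
\end{df}

\begin{lem}[Dichotomy]
\label{l:dich}
Let $\zeta$ be a separating curve with inside $D$. Then $K\subset K(f)\subset D$ for some $f\in G$, and every $\g\in\GN$ satisfies
\begin{equation}
\label{eq:dich}
K_{\g}\subset D\qquad\text{or}\qquad\overline{D}\subset\Int K_{\g}.
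\end{equation}
\end{lem}
\begin{proof}
Assume first that $K_{\g}$ meets $D$. By Lemma~\ref{l:basic}(2), either $\zeta\cap K_{\g}=\emptyset$ or $\zeta\subset\Int K_{\g}$. In the first case the connected set $K_{\g}$ lies in $D$. In the second case $\overline{D}\subset\Int K_{\g}$ by the maximum principle. So (\ref{eq:dich}) holds for such $\g$.

By Lemma~\ref{l:montel} there is an $f\in G$ such that $f(D)$ meets $K$ and $E$. Then $K(f)$ meets $D$ but does not contain $D$, so $K(f)\subset D$ by the first paragraph. Hence $K\subset D$. Every $K_{\g}$ contains $K$ and therefore meets $D$.
\end{proof}

\begin{prop}
\label{p:two}
Let $\zeta$ be a separating curve with inside $D$. There are $u,v\in G$ with
\[
u(\overline{D})\subset\Int K,\qquad v(\CCI\setminus D)\subset E.
\]
In particular, $\Int K\neq\emptyset$ and $J_{\ker}(G)=\emptyset$.
\end{prop}
\begin{proof}
With $f$ as in Lemma~\ref{l:dich}, the compact set $\CCI\setminus D$ is disjoint from $K(f)$. So a high iterate of $f$ serves as $v$. We find $u$ in two steps.

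\smallskip
\noindent{\em Claim 1. There is a $w\in G$ with $K\not\subset w(D)$.}

By Lemma~\ref{l:montel}, some $h\in G$ sends a point outside $\overline{D}$ into $K$. Then $K(h)\not\subset D$, so by (\ref{eq:dich}) the set $\overline{D}$ lies in a component $U$ of $\Int K(h)$. The sets $h(U)$ and $h^{-1}(D)$ are connected open subsets of $K(h)$, the latter by (F2). Both meet $K$, because $h(K)\subset K\subset D$. Hence both lie in $U$. Thus $h$ is a self-map of $U$, and it is not injective since $\deg h\geq2$.

Choose $a\in K$ to minimize the hyperbolic distance in $U$ from $a$ to $h(a)$. Then $h(a)=a$, since otherwise $h(a)\in K$ would give a smaller value by (F3). By (F3) again, $h^{n}\to a$ uniformly on $\overline{D}$. As $K$ has at least two points, we can take $w=h^{n}$ with $n$ large.

\smallskip
\noindent{\em Claim 2. Any such $w$ satisfies $w(\overline{D})\subset K$.}

Let $\g\in\GN$. The connected set $K_{\g}$ contains $K$, so it meets $w(D)$ and is not contained in $w(D)$. Hence it meets the boundary of $w(D)$, which lies in $w(\zeta)$ because $w$ is an open map. Thus $w^{-1}(K_{\g})$ meets $\zeta$. This set has the form $K_{\g'}$, so it contains $\overline{D}$ by (\ref{eq:dich}). Therefore $w(\overline{D})\subset\bigcap_{\g}K_{\g}=K$.

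\smallskip
Now $w(D)$ is an open subset of $K$, and $u:=w\circ w$ satisfies $u(\overline{D})\subset w(K)\subset w(D)\subset\Int K$. Every point of $\CCI$ is sent into $F(G)$ by $u$ or by $v$, so $J_{\ker}(G)=\emptyset$.
\end{proof}

\subsection{Monotonicity}

For $z\in\CCI$ let $X(z):=\{\g\in\GN\mid z\notin K_{\g}\}$. This is an open set, and $T(z)=\tilde{\tau}(X(z))$. By Lemma~\ref{l:basic}(2), $X(z)$ is one and the same set $X(U)$ for all $z$ in a component $U$ of $F(G)$. It is empty for $z\in K$, and it is all of $\GN$ for $z\in F_{\infty}(G)$. If $U$ contains a separating curve with inside $D$, then (\ref{eq:dich}) shows that $X(U)=\{\g\mid K_{\g}\subset D\}$ and that
\begin{equation}
\label{eq:nest}
X(x)\subset X(U)\subset X(y)\qquad\text{for all }x\in D,\ y\in\CCI\setminus D.
\end{equation}

For each $A\in\mathcal{A}$ we use (F1) to choose a Jordan curve $\zeta_{A}\subset A\cap\CC$ that separates the two components of $\CCI\setminus A$. Let $D_{A}$ be its inside. Each of the two components contains points of $\partial A$, so both sides of $\zeta_{A}$ meet $\partial A\subset J(G)$. In particular $\zeta_{A}$ is a separating curve.

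\begin{lem}
\label{l:mono}
Statements \ref{s2}--\ref{s5} of Theorem~\ref{t:main} hold.
\end{lem}
\begin{proof}
Statement~\ref{s2} and the two equalities in statement~\ref{s4} were just observed. We prove statement~\ref{s5} and deduce the strict inequalities from it.

\smallskip
{\em Statement \ref{s5}.} Let $Y$ be $K$, $F_{\infty}(G)$ or an element of $\mathcal{A}$, and let $Q$ be an open set meeting $\partial Y$. Pick $b\in Q\cap Y$. For every $z\in\CCI$, one of the sets $X(z)$, $X(b)$ contains the other. This is trivial in the first two cases and is (\ref{eq:nest}) in the third. So if $T$ were constant on $Q$, all the sets $X(z)$ with $z\in Q$ would agree with $X(b)$ up to null sets.

On the other hand, $\partial Y\subset J(G)$. (For $Y=K$, note that a Fatou component meeting $K$ lies in every $K_{\g}$, hence in $\Int K$.) By Lemma~\ref{l:montel} with $S=\Int K$, there are $x,y\in Q$ and $g\in G$ with $g(x)\in\Int K$ and $g(y)\in E$. Write $g$ as a word of length $n$. The conditions $\g_{n,1}(x)\in\Int K$ and $\g_{n,1}(y)\in E$ define a non-empty open subset of $\GN$ contained in $X(y)\setminus X(x)$. So this difference is not null, and $T$ is not constant on $Q$.

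\smallskip
{\em Statement \ref{s4}.} Let $A\in\mathcal{A}$. By (\ref{eq:nest}) we have $0\leq T\leq C_{A}$ inside $\zeta_{A}$ and $C_{A}\leq T\leq1$ outside $\zeta_{A}$. By statement~\ref{s5}, $T$ is constant on neither side. Hence $0<C_{A}<1$. In particular $A\cap E=\emptyset$. Thus $A$ is bounded, and the compact set $D_{A}\setminus A$ is the only bounded component of $\CC\setminus A$.

\smallskip
{\em Statement \ref{s3}(a).} If $A_{1}<_{s}A_{2}$, then $\overline{A_{1}}\subset D_{A_{2}}\setminus A_{2}$. So the open set $D_{A_{2}}\setminus\overline{D_{A_{1}}}$ contains the points of $\partial A_{1}$ that lie outside $\zeta_{A_{1}}$. On this open set $C_{A_{1}}\leq T\leq C_{A_{2}}$ by (\ref{eq:nest}), and $T$ is not constant by statement~\ref{s5}. Hence $C_{A_{1}}<C_{A_{2}}$.

For injectivity, let $A_{1}\neq A_{2}$ be arbitrary elements of $\mathcal{A}$. The curves $\zeta_{A_{1}}$ and $\zeta_{A_{2}}$ are disjoint and both enclose $K$, so one is inside the other, say $\zeta_{A_{1}}\subset D_{A_{2}}$. The connected set $A_{1}$ avoids $A_{2}$, so it lies in $D_{A_{2}}\setminus A_{2}$. Thus $A_{1}<_{s}A_{2}$ and $C_{A_{1}}\neq C_{A_{2}}$.

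\smallskip
{\em Statement \ref{s3}(b).} By (F1) there is a separating curve with $J_{1}$ and $J_{2}$ on different sides. If $J_{2}$ were inside, then $J_{1}$ would lie in the unbounded component of $\CC\setminus J_{2}$. So $J_{1}$ is inside and $J_{2}$ is outside, and (\ref{eq:nest}) gives the inequality.
\end{proof}

\subsection{Trapping and contraction}

Fix a separating curve with inside $D$, and take $u,v$ from Proposition~\ref{p:two}. After composing one of them on the left with further generators, we may assume that both are words of the same length $N$. Choose $\varepsilon>0$ so small that the closed spherical $\varepsilon$-neighborhoods $Y_{1}$ of $\overline{D}$ and $Y_{2}$ of $\CCI\setminus D$ satisfy $u(Y_{1})\subset\Int K$ and $v(Y_{2})\subset E$.

We call the maps $\g_{jN,(j-1)N+1}$, $j\geq1$, the {\bf blocks} of $\g$. They are independent and identically distributed, and they have a common Lipschitz constant $\Lambda\geq2$. A block is {\bf inward} if it maps $Y_{1}$ into $\Int K$, and {\bf outward} if it maps $Y_{2}$ into $E$. Each condition defines a non-empty open subset of $\G^{N}$. So there is a $p\in(0,1/2)$ such that each holds with probability at least $p$.

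\begin{lem}
\label{l:trap}
Let $k\geq0$ be an integer and let $d(x,y)\leq\varepsilon\Lambda^{-k}$. With probability at least $1-(1-p)^{k}$, the points $\g_{kN,1}(x)$ and $\g_{kN,1}(y)$ both lie in $\Int K$ or both lie in $E$.
\end{lem}
\begin{proof}
Condition on the first $j$ blocks, where $0\leq j<k$. The images of $x$ and $y$ under these blocks are at most $\varepsilon$ apart, so both lie in $Y_{1}$ or both lie in $Y_{2}$. With probability at least $p$, the next block therefore sends both into $\Int K$ or both into $E$, where they remain. The probability that this fails $k$ times in a row is at most $(1-p)^{k}$.
\end{proof}

\begin{lem}
\label{l:contract}
The Borel set $\Omega$ of sequences with infinitely many inward blocks has full measure. If $\g\in\Omega$ and $m\geq1$, then $\diam\g_{n,m}(K)\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
The first assertion follows from the independence of the blocks.

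A Riemann map identifies $D$ with the unit disk and $K$ with a subset of $\{|z|<\lambda\}$ for some $\lambda<1$. In this coordinate, a holomorphic map $D\to K$ is a self-map of the disk followed by $z\mapsto\lambda z$. The latter has hyperbolic derivative $\lambda(1-|z|^{2})/(1-\lambda^{2}|z|^{2})\leq\lambda$. By (F3), every holomorphic map $D\to K$ is thus $\lambda$-Lipschitz for the hyperbolic metric of $D$.

Suppose that the word $(\g_{m},\ldots,\g_{n})$ contains $q$ complete inward blocks, and cut it just before each of them. The initial piece, which may be empty, maps $K$ into $K$. Each of the other $q$ pieces maps $D$ into $K$. So the hyperbolic diameter of $\g_{n,m}(K)$ is at most $\lambda^{q}$ times that of $K$, which is finite. For $\g\in\Omega$ we have $q\to\infty$ as $n\to\infty$. Since $D$ is bounded, the spherical distance on $D$ is at most a constant times the hyperbolic distance, and the lemma follows.
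\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:main}:}
Lemma~\ref{l:mono} gives statements \ref{s2}--\ref{s5}, and Proposition~\ref{p:two} gives $J_{\ker}(G)=\emptyset$. We prove the remaining assertions.

\smallskip
{\em Statement \ref{s1}.} Define $\alpha\in(0,1)$ by $\Lambda^{-\alpha}=1-p$. If $0<d(x,y)\leq\varepsilon$, let $k$ be the largest integer with $d(x,y)\leq\varepsilon\Lambda^{-k}$. By Lemma~\ref{l:trap},
\[
|T(x)-T(y)|\leq(1-p)^{k}=\Lambda^{-k\alpha}\leq(\Lambda/\varepsilon)^{\alpha}\,d(x,y)^{\alpha}.
\]
If $d(x,y)>\varepsilon$, the last expression exceeds $1$. So $T$ is H\"older continuous. Conditioning on $\g_{1}$ gives $MT=T$. Since $T$ is continuous and takes the values $0$ and $1$, each level set $T^{-1}(\{t\})$ with $t\in[0,1]$ is a non-empty proper closed subset of $\CCI$. It therefore contains a boundary point of itself, and this point lies in $J(G)$ by statement~\ref{s2}.

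\smallskip
{\em Statements \ref{s9} and \ref{s6}.} Let $\varphi\in C(\CCI)$ be real-valued. We have $M^{n}\varphi(z)=\int\varphi(\g_{n,1}(z))\,d\tilde{\tau}(\g)$. Since $K$ is forward invariant, the intervals $[\min_{K}M^{n}\varphi,\max_{K}M^{n}\varphi]$ are nested. Their lengths are at most
\[
\int\Big(\max_{\g_{n,1}(K)}\varphi-\min_{\g_{n,1}(K)}\varphi\Big)\,d\tilde{\tau}(\g),
\]
which tends to $0$ by Lemma~\ref{l:contract} and dominated convergence. So $M^{n}\varphi$ converges uniformly on $K$ to a constant. This constant is a positive linear functional of $\varphi|_{K}$ and equals $1$ for $\varphi=1$. Hence it is $\int\varphi\,d\mu_{\tau}$ for a probability measure $\mu_{\tau}$ on $K$. The functions $\varphi$ and $M\varphi$ give the same constant, so $M^{\ast}\mu_{\tau}=\mu_{\tau}$.

Now let $\varphi\in C(\CCI)$ be arbitrary, and let $\psi_{n}$ be $M^{n}\varphi$ minus the right-hand side of (\ref{eq:limit}). Then $\|\psi_{n}\|_{\infty}\leq2\|\varphi\|_{\infty}$, and $\psi_{n+1}=M\psi_{n}$ because $MT=T$. Also $\psi_{n}\to0$ uniformly on $K\cup E$, because $T=0$ on $K$ and $T=1$ on $E$. Lemma~\ref{l:trap} with $x=y$ gives
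\[
\|\psi_{n+kN}\|_{\infty}=\|M^{kN}\psi_{n}\|_{\infty}\leq\sup_{K\cup E}|\psi_{n}|+2\|\varphi\|_{\infty}(1-p)^{k}.
\]
Letting $n\to\infty$ and then $k\to\infty$ proves (\ref{eq:limit}). Evaluating (\ref{eq:limit}) at a point of $K$ shows that $\mu_{\tau}$ is unique.

Integrating (\ref{eq:limit}) against $\nu$ gives (\ref{eq:dual}). The convergence is uniform in $\nu$, since for each test function $\varphi$ the error is at most $\|\psi_{n}\|_{\infty}$. A uniformly convergent sequence of continuous maps on a compact metric space is equicontinuous, so $F_{meas}(\tau)=\MM$.

By (\ref{eq:limit}), every $M$-invariant continuous function is a linear combination of $1$ and $T$. These two functions are invariant and linearly independent. By (\ref{eq:dual}), the invariant probability measures form the segment with endpoints $\delta_{\infty}$ and $\mu_{\tau}$, so these two are the ergodic ones. The support of $\mu_{\tau}$ is identified in the next step.

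\smallskip
{\em Statement \ref{s7}.} Put $L_{\tau}:=\supp\mu_{\tau}\subset K$. Let $z\in L_{\tau}$ and $h\in\G$. If $\varphi\geq0$ is continuous and $\varphi(h(z))>0$, then $M\varphi(z)>0$, so $\int\varphi\,d\mu_{\tau}=\int M\varphi\,d\mu_{\tau}>0$. Hence $h(z)\in L_{\tau}$, and $L_{\tau}$ is forward invariant.

Let $L$ be any non-empty compact forward invariant set with $\infty\notin L$. Then $L$ is bounded, so $L\subset K$. For $z\in L$ the measures $(M^{\ast})^{n}\delta_{z}$ are supported in $L$ and converge to $\mu_{\tau}$, so $L_{\tau}\subset L$. Thus every non-empty compact forward invariant set contains one of the disjoint invariant sets $\{\infty\}$ and $L_{\tau}$. These are therefore exactly the minimal sets.

\smallskip
{\em Statement \ref{s8}.} Let $\mathcal{A}_{z}$ be the set of $\g\in\Omega$ such that $\g_{m,1}(z)\in E\cup\Int K$ for some $m$. It is a Borel set, and it has full measure by Lemmas~\ref{l:trap} and~\ref{l:contract}. Given such $\g$ and $m$, choose $r>0$ so that $\g_{m,1}(B(z,r))$ lies in $E$ or in $K$. In the first case $\g_{n,1}\to\infty$ uniformly on $B(z,r)$. In the second case, for $n>m$ the set $\g_{n,m+1}(K)$ contains $\g_{n,1}(B(z,r))$ and meets $L_{\tau}$, and its diameter tends to $0$ by Lemma~\ref{l:contract}. In both cases (a) and (b) hold. This completes the proof.
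\qed

\section{Examples}
\label{Examples}

We exhibit the objects of the proof for a system taken from \cite[Example 5.4]{Sdc}.

\begin{ex}
Let $h_{1}(z)=z^{2}-1$, $h_{2}(z)=z^{3}/100$ and $\tau=t\delta_{h_{1}}+(1-t)\delta_{h_{2}}$ with $0<t<1$. We can take $R=15$. Both maps send each of the open sets
\[
V:=\{|z|<0.4\}\cup\{|z+1|<0.16\},\qquad V':=\{|z|>10\}
\]
into itself. The set $V$ contains the critical values $-1$ and $0$, so $G$ is postcritically bounded and $V\subset\Int K$. All orbits in $V'$ tend to $\infty$.

The circle $\zeta=\{|z|=3.4\}$ is sent into $V'$ by $h_{1}$ and into $V$ by $h_{2}$, so it lies in $F(G)$. The Julia set of $h_{1}$ is inside $\zeta$, and the Julia set $\{|z|=10\}$ of $h_{2}$ is outside. Thus $G\in\mathcal{G}_{dis}$ and $\zeta$ is a separating curve. In (\ref{eq:dich}) the first alternative holds exactly when $\g_{1}=h_{1}$, so $T=t$ on $\zeta$. Proposition~\ref{p:two} holds with $u=h_{2}$ and $v=h_{1}\circ h_{1}$.
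\end{ex}

\end{document}
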